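# A short proof of the comparison between the theta height and the Faltings height

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the explicit comparison, due to Bost, David and Pazuki, between the theta height and the stable Faltings height of a principally polarized abelian variety. Theta constants, normalized by a Néron differential, are algebraic integers that generate the unit ideal. Riemann's quartic relation then controls them at all places. The loss above 2 cancels the gain at infinity, which removes the term $-\frac g2r^{2g}\log r$ from the known lower bound.

## 1. The result

Write $e(x)=\exp(2\pi ix)$ and $\tau[x]={}^tx\tau x$. For $\tau$ in the Siegel upper half space of degree $g$ and $m=(a,b)\in\mathbb R^{2g}$, put

$$A_\tau=\mathbb C^g/(\mathbb Z^g+\tau\mathbb Z^g),\qquad \theta_m(\tau)=\sum_{x\in a+\mathbb Z^g}e\big(\tfrac12\tau[x]+x\cdot b\big).$$

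Let $C_N=\{0,\frac1N,\dots,\frac{N-1}N\}^{2g}$, and fix an even integer $r\ge2$.

Let $A$ be an abelian variety of dimension $g\ge1$ over a number field $K\subset\mathbb C$, principally polarized by a symmetric ample line bundle $L$. For each $\sigma:K\hookrightarrow\mathbb C$, choose $\tau_\sigma$ in Siegel's fundamental domain $\mathfrak F_g$ such that $A_\sigma\simeq A_{\tau_\sigma}$ as polarized varieties. We use the heights of [P, §2].

* The theta height $h_\Theta(A,L)$ is the absolute logarithmic Weil height of the algebraic point $(\theta_m(\tau))_{m\in C_r}\in\mathbb P^{r^{2g}-1}$, with $\ell^2$-norms at the infinite places. Here $\tau$ is any period matrix of $A$.
* The stable Faltings height $h_F(A)$ is the normalized Arakelov degree of the line bundle $\omega$ of invariant $g$-forms on a semistable model, with $\|\alpha\|_\sigma^2=(2\pi)^{-g}\big|\int_{A_\sigma(\mathbb C)}\alpha\wedge\bar\alpha\big|$.

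Set

$$D=h_\Theta(A,L)-\frac12h_F(A)-\frac1{4[K:\mathbb Q]}\sum_\sigma\log\det\operatorname{Im}\tau_\sigma .$$

**Theorem 1.** *We have*

$$\frac g4\log(4\pi)\ \le\ D\ \le\ \frac g4\log(4\pi)+g\log r+\frac g2\log(2g).$$

### Earlier work

The comparison without explicit constants goes back to Faltings [F]; see also [MB1] and [FC, V.4]. The explicit theorem is due to Pazuki, following ideas of Bost and David [P, Theorem 1.1]:

$$\frac g4\log(4\pi)-\frac g2r^{2g}\log r\ \le\ D\ \le\ \frac g4\log(4\pi)+g\log r+\frac g2\log\Big(2+\frac2{3^{1/4}}2^{g^3/4}\Big).\tag{1}$$

Theorem 1 implies (1) for all $g$ and all even $r$. This is clear for the lower bound, and for the upper bound when $g=1$. For $g\ge2$, use $2g\le2^g\le2^{g^3/4}$.

The proof in [P] is the only proof of (1) that I know. It quotes the theory of Moret-Bailly models, including their base-point theorem and the metrized "key formula" of Moret-Bailly and Bost [MB1, MB2, B]. It then extends theta structures to isometries on these models, blows up the base locus of the theta sections, and bounds the base-point multiplicities by a lattice index. The later exact formulas for $h_F$ in [JS] and [BBHJ] also build on the key formula.

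### What is new

The proof below uses none of those steps. It reduces the theorem to a statement about one ideal $\mathfrak a$ in a number field, namely $2^g\in\mathfrak a^3$. As far as I know, the lower bound in Theorem 1 is new. I claim no novelty for the size of the upper bound, since a slightly better one follows by inserting Autissier's estimate [A] into [P].

Beyond textbook facts, the proof has one input: the $q$-expansion principle for Siegel modular forms, including its form at the boundary (Theorem 4). This is a deep but standard theorem about arbitrary modular forms, and its statement involves neither theta functions nor heights. The integrality and non-vanishing of theta constants, which take the place of the key formula, are proved here.

Several ideas have precedents. Symmetric functions of theta constants are a classical source of modular forms [I]. The link between theta constants and the integral structure of $\omega$ goes back to Chai [C] and Moret-Bailly [MB1, MB2]. Bounding theta constants from below by a theta identity is an idea of David [D], who used the duplication formula.

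## 2. Riemann's relation and the size of theta constants

The following identity is classical [I, IV.1]. We include its proof.

**Lemma 2 (Riemann).** *For every $m=(a,b)\in\mathbb R^{2g}$,*

$$2^g\,\theta_m^4=\sum_{\varepsilon=(\varepsilon',\varepsilon'')\in C_2}e(-2a\cdot\varepsilon'')\;\theta_{2m+\varepsilon}\;\theta_\varepsilon^3.\tag{2}$$

*Proof.* The series $\theta_m^4$ is the sum of $e(\frac12\sum\tau[x_i]+b\cdot\sum x_i)$ over $x_1,\dots,x_4\in a+\mathbb Z^g$. Substitute

$$\begin{aligned}y_1&=\tfrac12(x_1+x_2+x_3+x_4),&y_2&=\tfrac12(x_1+x_2-x_3-x_4),\\ y_3&=\tfrac12(x_1-x_2+x_3-x_4),&y_4&=\tfrac12(x_1-x_2-x_3+x_4).\end{aligned}$$

This is an orthogonal involution, so the general term becomes $e(\frac12\sum\tau[y_i]+2b\cdot y_1)$. The new range of summation is given by two conditions:

* $y_1-2a,\ y_2,\ y_3,\ y_4$ lie in a single class $\varepsilon'+\mathbb Z^g$, with $\varepsilon'\in\{0,\frac12\}^g$;
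* $w=y_1+y_2+y_3+y_4-2a$ lies in $2\mathbb Z^g$.

These conditions are clearly necessary. They are sufficient because $x_1=a+w/2$ and, for $i>1$, $x_1-x_i$ is a sum of two of $y_2,y_3,y_4$.

The first condition forces $w\in\mathbb Z^g$. The second is therefore detected by the factor $2^{-g}\sum_{\varepsilon''\in\{0,1/2\}^g}e(w\cdot\varepsilon'')$. Inserting this factor gives (2). ∎

For even $N$, put $S_N(\tau)=\big(\sum_{m\in C_N}|\theta_m(\tau)|^2\big)^{1/2}$.

**Lemma 3.** *For every $\tau$ we have $S_N(\tau)\ge2^{g/3}$. For $\tau\in\mathfrak F_g$ we also have $S_N(\tau)\le N^g(2g)^{g/2}$.*

*Proof.* The function $m\mapsto|\theta_m(\tau)|$ is continuous and $\mathbb Z^{2g}$-periodic. Let $T$ be its maximum. Since $\int_{[0,1]^g}\theta_{(0,b)}(\tau)\,db=1$, we have $T\ge1$. By (2),

$$2^gT^4\le T\sum_{\varepsilon\in C_2}|\theta_\varepsilon(\tau)|^3\le T\,S_N(\tau)^3,$$

which proves the lower bound.

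Now let $\tau\in\mathfrak F_g$, $Y=\operatorname{Im}\tau$ and $\lambda=(\sqrt3/2)^{1/2}$. The reduction conditions give $Y[n]\ge Y_{11}\ge\lambda^2$ for all nonzero $n\in\mathbb Z^g$ [I, V.4]. Thus the points of $\Lambda=Y^{1/2}(a+\mathbb Z^g)$ are at least $\lambda$ apart, and the open cubes of side $\lambda/\sqrt g$ centred at them are disjoint. The mean of $|x|^2$ on the cube centred at $y$ is $|y|^2+\lambda^2/12$. By Jensen's inequality,

$$1=\int_{\mathbb R^g}e^{-\pi|x|^2}dx\ \ge\ \Big(\frac\lambda{\sqrt g}\Big)^ge^{-\pi\lambda^2/12}\sum_{y\in\Lambda}e^{-\pi|y|^2}.$$

The last sum is at least $|\theta_{(a,b)}(\tau)|$. Since $e^{\pi\lambda^2/6}<\sqrt3$, we get $|\theta_m(\tau)|^2\le\sqrt3\,(2g/\sqrt3)^g\le(2g)^g$. Now sum over the $N^{2g}$ elements of $C_N$. ∎

## 3. Integral modular forms

An *integral modular form* of degree $g$ is a Siegel modular form of even weight for $\mathrm{Sp}_{2g}(\mathbb Z)$, holomorphic at infinity, whose Fourier coefficients are integers. In degree $0$ it is just an integer. Siegel's operator

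$$(\Phi F)(\tau')=\lim_{t\to+\infty}F\big(\operatorname{diag}(\tau',it)\big)$$

lowers the degree by one and preserves weight and integrality. On $A_\tau$, put $\eta=(2\pi i)^g\,dz_1\wedge\dots\wedge dz_g$.

**Theorem 4 ($q$-expansion principle; Faltings–Chai).** *The moduli stack $\mathcal A_g$ of principally polarized abelian schemes is smooth over $\mathbb Z$, with irreducible fibres. Let $F$ be an integral modular form of degree $g$ and weight $k$.*

**(a)** *There is a unique section of $\omega^{\otimes k}$ on $\mathcal A_g$ whose value at each $A_\tau$ is $F(\tau)\eta^{\otimes k}$.*

If $\mathcal B$ is a principally polarized abelian scheme over a ring $R$ and $\alpha$ generates $\omega_{\mathcal B}$, we write the value of this section as $F(\mathcal B,\alpha)\,\alpha^{\otimes k}$. The formation of $F(\mathcal B,\alpha)\in R$ commutes with base change, and with sums and products of forms.

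**(b)** *If a prime $\ell$ does not divide all the Fourier coefficients of $F$, then this section is nonzero at the generic point of $\mathcal A_g\otimes\mathbb F_\ell$.*

**(c)** *Let $G$ be a semi-abelian scheme over a discrete valuation ring $O$, whose generic fibre $A$ is a principally polarized abelian variety of dimension $g$. Let $\alpha$ generate $\omega_G$. Let $B$ be the abelian quotient of the geometric special fibre, with its induced principal polarization, and put $h=\dim B$. Then $F(A,\alpha)\in O$, and it is a unit if and only if $\Phi^{g-h}F$ does not vanish at $B$.*

See [FC, IV.5.7, IV.5.10 and §V.1], and also [L, §7.1.2]. Part (c) says that $F$ extends to a toroidal compactification, and that its restriction to a boundary stratum is the constant term of its Fourier–Jacobi expansion. We do not use the positivity of $\omega$ or the results on heights proved later in [FC, Chapter V].

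For even $N$, define

$$P_{g,N}=\prod_{m\in C_N}\big(1+\theta_m^{2N^2}X\big),\qquad P_{0,N}=1+X.$$

**Lemma 5.** *The coefficient of $X^j$ in $P_{g,N}$ is an integral modular form of weight $jN^2$. Moreover $\Phi P_{g,N}=(P_{g-1,N})^N$. In particular, the coefficient of $X^{N^g}$ has constant Fourier coefficient $1$.*

*Proof.* The power $\theta_m^{2N^2}$ depends only on the class of $m\in N^{-1}\mathbb Z^{2g}$ modulo $\mathbb Z^{2g}$. Let $\gamma\in\mathrm{Sp}_{2g}(\mathbb Z)$ have lower blocks $U,V$. The theta transformation formula [BL, §8.6] gives a permutation $m\mapsto m'$ of $C_N$ such that

$$\theta_{m'}(\gamma\tau)=\zeta_{\gamma,m}\det(U\tau+V)^{1/2}\,\theta_m(\tau),\qquad \zeta_{\gamma,m}^{2N^2}=1.$$

This proves modularity. Next,

$$\theta_{(a,b)}^{2N^2}=\Big(\sum_{n\in\mathbb Z^g}e(n\cdot b)\,e\big(\tfrac12\tau[n+a]\big)\Big)^{2N^2}.$$

This series has positive semidefinite exponents and coefficients in $\mathbb Z[e(1/N)]$. The Galois automorphism $e(1/N)\mapsto e(u/N)$ replaces $b$ by $ub$, so it permutes the factors of $P_{g,N}$. Hence the Fourier coefficients of $P_{g,N}$ lie in $\mathbb Z$.

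Finally, $\theta_{(a,b)}(\operatorname{diag}(\tau',it))=\theta_{(a',b')}(\tau')\,\theta_{(a_g,b_g)}(it)$, where $a',b'$ consist of the first $g-1$ coordinates. The last factor tends to $1$ if $a_g=0$, and to $0$ otherwise. There are $N$ choices of $b_g$, so $\Phi P_{g,N}=(P_{g-1,N})^N$. Iterating gives $\Phi^gP_{g,N}=(1+X)^{N^g}$. ∎

We may therefore evaluate $P_{g,N}$, coefficient by coefficient, at any pair $(\mathcal B,\alpha)$. Over $\mathbb C$, if $\rho$ is chosen with $\eta=\rho^2\alpha$, then

$$P_{g,N}(A_\tau,\alpha)=\prod_{m\in C_N}\big(1+t_m^{2N^2}X\big),\qquad t_m:=\rho\,\theta_m(\tau).\tag{3}$$

We call the $t_m$ the *normalized theta constants*. For $m\in C_N$, they are integral over any subring of $\mathbb C$ that contains the coefficients of (3), because the reversed polynomial $\prod(X+t_m^{2N^2})$ is monic.

## 4. The normalized theta constants generate the unit ideal

The idea of the next lemma is that the common zeros of the theta constants are locally cut out by one equation. It then suffices to exclude such zeros in codimension one.

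**Lemma 6.** *Let $B$ be a principally polarized abelian variety of dimension $g\ge0$ over an algebraically closed field $k$, and let $\beta$ generate $\omega_B$. Then $P_{g,N}(B,\beta)\ne1$ for some even $N$.*

*Proof.* The case $g=0$ is trivial, so let $g\geq1$. The polarization of $B$ has finitely many symmetric theta divisors, and torsion points are Zariski dense in $B$. Choose a torsion point $y$ lying on none of these divisors, and an even $N$ with $Ny=0$.

Take a connected affine étale chart $\operatorname{Spec}R\to\mathcal A_g$ around $B$, small enough that $\omega$ has a generator $\alpha$. Then $R$ is a normal domain, smooth over $\mathbb Z$. It carries a family $\mathcal B$, and $B$ is the fibre at some homomorphism $\varphi:R\to k$. Rescaling $\beta$, we may assume that it is the image of $\alpha$. Put $P=P_{g,N}(\mathcal B,\alpha)\in R[X]$. We must show that $\varphi(P)\neq1$.

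*Step 1: $P\not\equiv1\pmod{\mathfrak q}$ for every prime $\mathfrak q\subset R$ of height at most one.*

If $R/\mathfrak q$ has characteristic zero, embed it in $\mathbb C$ and use (3). The complex theta constants do not all vanish, by Lemma 3.

If $R/\mathfrak q$ has characteristic $\ell>0$, then $\mathfrak q$ lies over the generic point of $\mathcal A_g\otimes\mathbb F_\ell$. The coefficient of $X^{N^g}$ is nonzero there, by Lemma 5 and Theorem 4(b).

*Step 2: a single local equation.*

Embed $R$ in $\mathbb C$, identify $\mathcal B_{\mathbb C}$ with some $A_\tau$, and define $t_m$ by (3). Let $L_\tau$ be the line bundle on $A_\tau$ whose sections are the functions satisfying

$$f(z+\tau u+v)=e\big(-\tfrac12\tau[u]-u\cdot z\big)f(z)\qquad(u,v\in\mathbb Z^g),$$

rigidified by evaluation at $z=0$. Its space of global sections is spanned by $\vartheta(z)=\sum_{n\in\mathbb Z^g} e(\frac12\tau[n]+n\cdot z)$.

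The symmetric rigidified line bundles inducing the polarization of $\mathcal B$ form a torsor under $\mathcal B[2]$, hence a finite $R$-scheme [FC, §IV.7]. The scheme $\mathcal B[N]$ is also finite, and the $t_m$ with $m\in C_N$ are integral over $R$. So there is a finite $R$-subalgebra $R'\subset\mathbb C$ such that:

* $R'$ contains $t_m$ for all $m\in C_N$;
* $L_\tau$ comes from a symmetric rigidified line bundle $\mathcal L$ on $\mathcal B_{R'}$ inducing the polarization;
* for each $m=(a,b)\in C_N$, the point $\tau a+b$ comes from a section $x_m\in\mathcal B[N](R')$.

Extend $\varphi$ to $R'$, and let $O$ be the localization of $R'$ at $\ker\varphi$. By cohomology and base change [M, §§5, 16], $H^0(\mathcal B_O,\mathcal L)$ is free of rank one, and a generator $s$ cuts out a symmetric theta divisor on $B$. Over $\mathbb C$ we have $\vartheta=cs$ for some $c\in\mathbb C^\times$.

The theorem of the cube gives a unique rigidified isomorphism $\mathcal L^{\otimes N^2}\simeq[N]^*\mathcal L$. Since $Nx_m=0$, it trivializes $x_m^*\mathcal L^{\otimes N^2}$, and so turns $s(x_m)^{\otimes N^2}$ into an element $u_m\in O$.

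Over $\mathbb C$ this isomorphism is the identity on functions, because $f(z)^{N^2}$ and $f(Nz)$ have the same factor of automorphy. Passing from the point $N(\tau a+b)$ to $0$ multiplies values by $e(\frac12\tau[Na])$. As $N^2a\cdot b\in\mathbb Z$, we obtain

$$c^{N^2}u_m=e\big(\tfrac12\tau[Na]\big)\,\vartheta(\tau a+b)^{N^2}=\theta_m(\tau)^{N^2}.$$

The scheme $\mathcal B[N]_{R'}$ is flat over $R'$, so its generic fibre is dense and the sections $x_m$ cover it. Hence some $x_{m_0}$ specializes to $y$. By the choice of $y$, the element $u_{m_0}$ is a unit of $O$. Therefore

$$t_m^{N^2}=\frac{u_m}{u_{m_0}}\,t_{m_0}^{N^2}\ \in\ t_{m_0}O\qquad\text{for all }m\in C_N.\tag{4}$$

*Step 3: conclusion.*

Suppose that $\varphi(P)=1$. Then $\varphi(t_{m_0})=0$ by (3). By Krull's principal ideal theorem, $t_{m_0}$ lies in a prime $\mathfrak q'\subset O$ of height at most one. By (4), $\mathfrak q'$ contains $t_m$ for all $m\in C_N$, so $P\equiv1$ modulo $\mathfrak q=\mathfrak q'\cap R$. Since $R$ is normal, going-down for $R\subset R'$ shows that $\mathfrak q$ has height at most one. This contradicts Step 1. ∎

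We return to $A/K$. Enlarging $K$, with $\tau_{\sigma'}=\tau_\sigma$ whenever $\sigma'$ extends $\sigma$, does not change $D$. So we may assume that $A$ is semistable. Every ideal becomes principal in a finite extension, so we may also assume that $\omega=\mathcal O_K\alpha$ is free. Identify $A_{\mathbb C}$ with some $A_\tau$, and define $t_m=\rho\,\theta_m(\tau)$ as in (3), now for all $m\in\mathbb Q^{2g}$.

**Proposition 7.** *The numbers $t_m$, for $m\in\mathbb Q^{2g}$, lie in the ring $\overline{\mathbb Z}$ of algebraic integers and generate its unit ideal.*

*Proof.* By Theorem 4(c) at every prime of $K$, we have $P_{g,N}(A,\alpha)\in\mathcal O_K[X]$ for every even $N$. So every $t_m$ is an algebraic integer.

Suppose that all the $t_m$ lie in a maximal ideal $\mathfrak P$ of $\overline{\mathbb Z}$. Then $P_{g,N}(A,\alpha)\equiv1$ modulo $\mathfrak p=\mathfrak P\cap\mathcal O_K$, for every even $N$. Let $B$ be the abelian quotient of the geometric reduction of $A$ at $\mathfrak p$. Put $h=\dim B$, and let $\beta$ generate $\omega_B$. Lemma 5 and Theorem 4(c) give

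$$P_{h,N}(B,\beta)^{N^{g-h}}=(\Phi^{g-h}P_{g,N})(B,\beta)=1.$$

Thus $P_{h,N}(B,\beta)$ is constant, hence equal to $1$, for every even $N$. This contradicts Lemma 6. ∎

## 5. Proof of Theorem 1

Enlarge $K$ once more so that it contains $t_m$ for all $m\in C_r$. By semistability, $\alpha$ still generates $\omega$. Put $d=[K:\mathbb Q]$ and

$$\mathfrak a=\sum_{m\in C_r}t_m\mathcal O_K\ \subset\ \mathcal O_K .$$

**The finite places.** Relation (2) is homogeneous, so it holds for the $t_m$. For rational $m$, the coefficients on its right side are roots of unity. Since $r$ is even, $C_2\subset C_r$. Hence $2^gt_m^4\in\mathfrak a^3\overline{\mathbb Z}$ for every $m\in\mathbb Q^{2g}$. By Proposition 7, the $t_m^4$ generate the unit ideal. So $2^g\in\mathfrak a^3\overline{\mathbb Z}\cap\mathcal O_K=\mathfrak a^3$, and taking norms gives

$$0\le\frac1d\log\mathrm N\mathfrak a\le\frac g3\log2.\tag{5}$$

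**The two heights.** For each $\sigma$, choose $\rho_\sigma$ with $\eta=\rho_\sigma^2\alpha_\sigma$ on $A_{\tau_\sigma}$. Applying $\sigma$ to $P_{g,r}(A,\alpha)$ gives $P_{g,r}(A_\sigma,\alpha_\sigma)$. By (3), this says that

$$\prod_{m\in C_r}\Big(1+\sigma(t_m)^{2r^2}X\Big)=\prod_{m\in C_r}\Big(1+\big(\rho_\sigma\theta_m(\tau_\sigma)\big)^{2r^2}X\Big).$$

So the numbers $|\sigma(t_m)|$ are a permutation of the numbers $|\rho_\sigma\theta_m(\tau_\sigma)|$. Computing the Weil height with the coordinates $t_m$, we find

$$d\,h_\Theta(A,L)=\sum_\sigma\log\big(|\rho_\sigma|\,S_r(\tau_\sigma)\big)-\log\mathrm N\mathfrak a.$$

On the other hand, $\|\eta\|_\sigma^2=(2\pi)^{-g}(2\pi)^{2g}\,2^g\det\operatorname{Im}\tau_\sigma=(4\pi)^g\det\operatorname{Im}\tau_\sigma$. Since $\alpha$ generates $\omega$,

$$d\,h_F(A)=-\sum_\sigma\log\|\alpha\|_\sigma=\sum_\sigma\Big(2\log|\rho_\sigma|-\frac g2\log(4\pi)-\frac12\log\det\operatorname{Im}\tau_\sigma\Big).$$

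The $\rho_\sigma$ cancel in $h_\Theta-\frac12h_F$, leaving the exact formula

$$D=\frac g4\log(4\pi)+\frac1d\sum_\sigma\log S_r(\tau_\sigma)-\frac1d\log\mathrm N\mathfrak a.\tag{6}$$

**The infinite places.** By Lemma 3,

$$\frac g3\log2\ \le\ \log S_r(\tau_\sigma)\ \le\ g\log r+\frac g2\log(2g).\tag{7}$$

Insert (5) and (7) into (6). In the lower bound the two terms $\frac g3\log2$ cancel, and we obtain

$$\frac g4\log(4\pi)\ \le\ D\ \le\ \frac g4\log(4\pi)+g\log r+\frac g2\log(2g).$$

This proves Theorem 1, and with it (1). ∎

## References

[A] P. Autissier, *An upper bound for the theta function*, appendix to P. Parent, *Heights on squares of modular curves*, Algebra Number Theory 12 (2018).

[B] J.-B. Bost, *Intrinsic heights of stable varieties and abelian varieties*, Duke Math. J. 82 (1996), 21–70.

[BBHJ] A. M. Botero, J. I. Burgos Gil, D. Holmes, R. de Jong, *Pure extension of the theta divisor over the moduli space of abelian varieties*, arXiv:2602.22162 (2026).

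[BL] C. Birkenhake, H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004.

[C] C.-L. Chai, *Compactification of Siegel Moduli Schemes*, LMS Lecture Note Series 107, Cambridge University Press, 1985.

[D] S. David, *Fonctions thêta et points de torsion des variétés abéliennes*, Compositio Math. 78 (1991), 121–160.

[F] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983), 349–366.

[FC] G. Faltings, C.-L. Chai, *Degeneration of Abelian Varieties*, Springer, 1990.

[I] J.-I. Igusa, *Theta Functions*, Springer, 1972.

[JS] R. de Jong, F. Shokrieh, *Faltings height and Néron–Tate height of a theta divisor*, Compositio Math. 158 (2022), 1–32.

[L] K.-W. Lan, *Arithmetic Compactifications of PEL-Type Shimura Varieties*, Princeton University Press, 2013.

[M] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[MB1] L. Moret-Bailly, *Pinceaux de variétés abéliennes*, Astérisque 129 (1985).

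[MB2] L. Moret-Bailly, *Sur l'équation fonctionnelle de la fonction thêta de Riemann*, Compositio Math. 75 (1990), 203–217.

[P] F. Pazuki, *Theta height and Faltings height*, Bull. Soc. Math. France 140 (2012), 19–49; arXiv:0907.1458.
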